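\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Bergman kernels and singular K\"ahler-Einstein metrics]
{Bergman kernels and the completion of a singular K\"ahler-Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sz\'ekelyhidi's theorem that a polarized
  singular K\"ahler-Einstein metric with constant scalar curvature
  approximations defines a non-collapsed RCD space, which has the same
  topology and the same singular set as the variety. The proof uses
  Bergman kernel estimates in place of the analysis of singular tangent
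  cones.
\end{abstract}

\maketitle

\section{Introduction}
The K\"ahler-Einstein metrics on singular varieties constructed by
Eyssidieux-Guedj-Zeriahi~\cite{EGZ} come from pluripotential theory,
which says little about distances near the singularities. To study them
by the methods of Riemannian geometry, one needs to know that the Ricci
bound survives metric completion, and that the completion is the variety
one started with. For limits of smooth K\"ahler-Einstein manifolds such
results go back to Donaldson-Sun~\cite{DS}, and for crepant
singularities to Song~\cite{Song}. Sz\'ekelyhidi~\cite{Sz} proved them
without assuming an approximation with Ricci curvature bounded below.
The purpose of this paper is to give a simpler proof of his theorem.

Let $X$ be a connected normal compact K\"ahler space of dimension $n$,
with regular part $M$. A singular K\"ahler-Einstein metric on $X$ is a
closed positive current $\omega$ with bounded local potentials, whose
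restriction to $M$ is a smooth K\"ahler metric with
$\Ric(\omega)=\lambda\omega$. We write $(\hat X,d)$ for the completion
of the Riemannian manifold $(M,\omega)$, and $\m$ for the volume measure
$\omega^n/n!$, extended by zero to $\hat X$.

\begin{definition}\label{defn:approx}
  A \emph{cscK approximation} of $(X,\omega)$ consists of a resolution
  $\pi:Y\to X$ and constant scalar curvature K\"ahler metrics
  $\omega_j=\eta_j+\ddbar\psi_j$ on $Y$, such that
  \begin{enumerate}
  \item[(a)] $\eta_j\geq\pi^*\eta_X$ and $\eta_j\to\pi^*\eta_X$
    smoothly, for a smooth K\"ahler metric $\eta_X\in[\omega]$ on $X$;
  \item[(b)] the $\psi_j$ are uniformly bounded;
  \item[(c)] $\omega_j\to\pi^*\omega$ in $C^\infty_{loc}(\pi^{-1}(M))$.
  \end{enumerate}
\end{definition}

This is \cite[Definition 2]{Sz}, without the upper and lower bounds on
the volume forms that are required there. The following is
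\cite[Theorem 4]{Sz}, except that the hypothesis is weaker in this way,
and that the dimension estimate is extended to all subvarieties.

\begin{thm}\label{thm:main}
  Let $\omega\in c_1(L)$ be a singular K\"ahler-Einstein metric on $X$,
  where $L$ is a line bundle, and assume that it has a cscK
  approximation. Then:
  \begin{enumerate}
  \item $(\hat X,d,\m)$ is a non-collapsed $RCD(\lambda,2n)$ space.
  \item The identity map of $M$ extends to a homeomorphism
    $\hat X\to X$.
  \item Every closed analytic subset $Z\subset X$ has Hausdorff dimension
    $2\dim_{\mathbb C}Z$ with respect to $d$. In particular $X\setminus M$
    has Hausdorff codimension at least $4$.
  \item The metric singular set of $\hat X$ is $X\setminus M$.
  \end{enumerate}
\end{thm}

In \cite{Sz} the RCD property is obtained from Honda's
criterion~\cite{Honda}, using the Sobolev and heat kernel estimates of
Guo-Phong-Song-Sturm~\cite{GPSS} to show that eigenfunctions are
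Lipschitz. The other statements are proved by running the Donaldson-Sun
construction on tangent cones. This requires a three annulus lemma,
estimates for nodal sets, $\epsilon$-regularity for Einstein metrics, and
the exclusion of singular strata of codimensions one, two and three.
The RCD property was later established under other hypotheses by
Guo-Song~\cite{GS},
Chen-Chiu-Hallgren-Sz\'ekelyhidi-T\^o-Tong~\cite{CCHSTT} and
Fu-Guo-Song~\cite{FGS}. Recently Guo-Song-Sturm~\cite{GSS} treated all
compact klt K\"ahler spaces, with no polarization or approximation
hypothesis, and we do not recover that generality. Their proof again
uses \cite{GPSS} and \cite{Honda}, and for the homeomorphism and the
singular set it adapts the arguments of \cite{Sz,FGS}. They also show in
\cite{GSS2} how to obtain the homeomorphism for a K\"ahler current whose
potentials are already known to be H\"older continuous.

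None of the ingredients just listed is used here. Besides classical
complex geometry, we rely on the general facts about RCD spaces, and the
$L^2$-theorems of H\"ormander and Ohsawa-Takegoshi, that are stated in
Section~\ref{sec:background}. The only tangent cone that appears is
$\mathbb R^{2n}$.

In Section~\ref{sec:RCD} an integration by parts on $Y$ gives an
$L^2$-bound for Hessians on $M$, and the Bochner inequality on $\hat X$
follows directly. At this stage we do not need to know that $\hat X$ is
compact.

In Section~\ref{sec:homeo} we show that the Bergman kernel of $L^k$
decays like $e^{-\sqrt k\,d/2}$ away from the diagonal, and that at each
point of the diagonal it is bounded below independently of $k$. Points at
mutual distance $\gg k^{-1/2}\log k$ therefore impose independent
conditions on sections, so at most $\dim H^0(Z,L^k)$ of them can lie over
$Z$. This one count gives (3) and, when $Z$ is a point, the injectivity
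in (2).

In Section~\ref{sec:regular} we prove (4). Near a metric regular point,
the rescaled Bergman kernel is either almost zero or almost Gaussian.
The second alternative holds on $M$, so by connectedness it holds at the
given point. This yields holomorphic coordinates, with no need to control
the size of $X\setminus M$ at small scales, or the holonomy of $L^k$
around it.

\section{Background}\label{sec:background}
We assume $n\geq2$, since normal curves are smooth. The class $c_1(L)$
contains the K\"ahler metric $\eta_X$, so $L$ is ample. After scaling
$\omega$ we can assume that $L$ is very ample, and that $\omega$ is the
curvature form of a metric $h=h_0e^{-\varphi}$ on $L$. Here $h_0$ is a
Fubini-Study metric, with curvature form $\eta$, and $\varphi$ is bounded.
Thus $\omega=\eta+\ddbar\varphi$, and $\int_M\omega^n=\int_M\eta^n$ by
Bedford-Taylor theory. For $x\in X\setminus M$ we set
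$\varphi(x)=\limsup_{M\ni y\to x}\varphi(y)$.

We write $\Delta$ for the Riemannian Laplacian, and $\Box=\frac12\Delta$.
Subscripts $a,c,\bar a,\bar c$ denote covariant derivatives in a unitary
frame, and are summed when repeated. Unless we indicate otherwise,
integrals are taken with respect to Riemannian volume, and
$\Vert\cdot\Vert$ is the $L^2$-norm.

\subsection{Analysis on the smooth locus}
Let $W^{1,2}$ be the space of functions in $L^2(M)$ whose weak gradient on
$M$ is in $L^2$. The cutoff functions in the next proof are standard, see
\cite[Lemma 3.7]{Song}.

\begin{lemma}\label{lem:cutoff}
  \begin{enumerate}
  \item[(a)] $C_c^\infty(M)$ is dense in $W^{1,2}$.
  \item[(b)] If $V$ is an $L^2$ vector field on $M$ with
    $\operatorname{div}V\in L^1$, then $\int_M\operatorname{div}V=0$.
  \item[(c)] Let $U\subset\hat X$ be open, and let $v\geq0$ be bounded
    and locally Lipschitz on $U\cap M$, with $\Delta v\geq-Av$ there. For
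    bounded Lipschitz $\zeta$ supported in $U$,
    \[ \int\zeta^2|\nabla v|^2\leq\int(4|\nabla\zeta|^2+2A\zeta^2)v^2. \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose sections $\sigma_i$ of some $L^l$ with common zero set
  $X\setminus M$, scaled so that $w=-\log\sum|\sigma_i|^2_{h^l}\geq1$.
  Then $w$ is proper on $M$, and $\Box w\leq nl$. Integrating against
  $(w^{-1}-T^{-1})_+$ gives
  $\int_{\{w<T\}}|\nabla w|^2/w^2\leq2nl\,\m(M)$ for all $T$, so
  $|\nabla w|/w\in L^2$. Let $\chi_j=\chi(w/j)$, where $\chi$ decreases
  smoothly from $1$ to $0$ on $[1,2]$. Then $\chi_j\in C_c^\infty(M)$,
  $\chi_j\to1$ pointwise, and $\Vert\nabla\chi_j\Vert\to0$. For (a) we
  truncate, multiply by $\chi_j$ and mollify. For (b) we integrate
  $\operatorname{div}(\chi_jV)$. For (c) we test against
  $\zeta^2\chi_j^2v$, apply the Cauchy-Schwarz inequality, and let
  $j\to\infty$.
\end{proof}

The same proof applies to any nonempty Zariski open subset of $M$.

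The slope of a Lipschitz function $f$ on $\hat X$ equals $|\nabla f|$
almost everywhere. So by (a), the Cheeger energy of $\hat X$ is the
quadratic form $\frac12\int_M|\nabla f|^2$ with domain $W^{1,2}$. The
domain $D(\Delta)$ of its Laplacian consists of those $u\in W^{1,2}$ whose
distributional Laplacian on $M$ is in $L^2$. Since $d$ is the length
metric of $M$, the Sobolev-to-Lipschitz property holds: if
$f\in W^{1,2}$ and $|\nabla f|\leq1$, then $f$ has a $1$-Lipschitz
representative on $\hat X$.

\subsection{RCD spaces}
We use the following characterization, due to
Erbar-Kuwada-Sturm~\cite{EKS} and Ambrosio-Mondino-Savar\'e~\cite{AMS}
(see \cite{CM} for the equivalence of $RCD^*$ and $RCD$). A complete
separable length space, with a finite measure of full support, is
$RCD(\lambda,N)$ if its Cheeger energy is quadratic, the
Sobolev-to-Lipschitz property holds, and
\begin{equation}\label{eq:BE}
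  \frac12\int|\nabla u|^2\Delta\phi\geq\int\phi\Big(\frac{(\Delta u)^2}{N}
  +\langle\nabla u,\nabla\Delta u\rangle+\lambda|\nabla u|^2\Big)
\end{equation}
for all $u,\phi\in D(\Delta)$ with $\Delta u\in W^{1,2}$, $\phi\geq0$ and
$\phi,\Delta\phi\in L^\infty$. It is called non-collapsed if the measure is
$\mathcal H^N$. In that case a point is called regular if $\mathbb R^N$ is
a tangent cone there, and the other points form the metric singular set.
We need the following properties of $RCD(\lambda,N)$ spaces.

\begin{enumerate}
\item[(R1)] They are proper and geodesic, and satisfy the Bishop-Gromov
  inequality \cite{Sturm06} and the local Poincar\'e inequality
  \cite{Rajala}. So Moser iteration applies (see \cite{Sturm95}): if
  $r\leq1$ and $v\geq0$ is a $W^{1,2}_{loc}$ weak solution of
  $\Delta v\geq-Ar^{-2}v$ on $B(p,2r)$, then
  \begin{equation}\label{eq:MV}
    \operatorname*{ess\,sup}_{B(p,r)}v^2\leq
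    \frac{C(N,\lambda,A)}{\m(B(p,r))}\int_{B(p,2r)}v^2.
  \end{equation}
\item[(R2)] If $u\in D(\Delta)$ and $u,\Delta u\in L^\infty$, then $u$ is
  Lipschitz. This follows from
  $u=e^{\Delta}u-\int_0^1e^{t\Delta}\Delta u\,dt$ and the bound
  $\mathrm{Lip}(e^{t\Delta}f)\leq Ct^{-1/2}\Vert f\Vert_{L^\infty}$ for
  $t\leq1$, see \cite[Theorem 6.5]{AGS}.
\item[(R3)] Let $x$ be a regular point of a non-collapsed space, let
  $y_i\to x$ and $r_i\to0$. Then the rescalings by $r_i^{-1}$, based at
  $y_i$, converge to $(\mathbb R^N,0)$, and so do their Hausdorff measures.
  Indeed the volume density at $x$ is $1$, so by Bishop-Gromov all small
  balls near $x$ have almost Euclidean volume, and the volume rigidity
  and volume convergence theorems of \cite{DPG} apply.
\item[(R4)] In the rescaled spaces of (R3), for each $R$ and large $i$
  there are harmonic maps $u_i:B(y_i,R)\to\mathbb R^N$ converging
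  uniformly to the identity, with $u_i(y_i)=0$, $|\nabla u_i|\leq C(N)$,
  and
  \[ \int_{B(y_i,R)}\Big(|\nabla^2u_i|^2+\sum_{\alpha,\beta}
    \big|\langle\nabla u_i^\alpha,\nabla u_i^\beta\rangle
    -\delta_{\alpha\beta}\big|\Big)\to0. \]
  These are the splitting maps of Cheeger-Colding~\cite{CC}. For RCD
  spaces see \cite{AH} and \cite[Section 3]{BPS}.
\end{enumerate}

Once $\hat X$ is known to be RCD, Lemma~\ref{lem:cutoff} shows that for
\eqref{eq:MV} it is enough to check the differential inequality on
$B(p,2r)\cap M$, provided that $v$ is in $W^{1,2}$, or is bounded and
locally Lipschitz on this set.

\subsection{$L^2$-estimates}
We always take $k\geq\max\{1,2|\lambda|\}$, and we use $h^k$ and $\m$ to
define the inner product $(\cdot,\cdot)$ on sections of $L^k$. Since $X$
is normal, the space of holomorphic $L^2$-sections over $M$ is
$H_k=H^0(X,L^k)$. Let $P$ be the orthogonal projection onto $H_k$. The
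manifold $M$ carries a complete K\"ahler metric, and $L^k\otimes K_M^{-1}$
has curvature $(k+\lambda)\omega$. So H\"ormander's estimate, in the form
given by Demailly~\cite{Dem82}, says that
\begin{equation}\label{eq:Hor}
  \Vert t-Pt\Vert^2\leq\frac2k\Vert\bar\partial t\Vert^2
\end{equation}
for all $L^2$-sections $t$ over $M$ with $\bar\partial t\in L^2$.

We also use the extension theorem of Ohsawa-Takegoshi~\cite{OT} and
Manivel~\cite{Man}. The following version is a special case of
\cite[Theorem 2.8 and Remark 2.9]{Dem16}.

\begin{thm}\label{thm:OT}
  Let $W$ be a projective manifold with a K\"ahler form $\beta$, and let
  $E\subset W$ be a smooth connected hypersurface with defining section
  $\sigma$. Fix smooth metrics on $K_W$ and $\mathcal O(E)$. Let $G$ be a
  line bundle with a singular metric of curvature at least $\beta$, whose
  weights are not identically $-\infty$ on $E$. Then every holomorphic
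  $L^2$-section $u$ of $K_W\otimes\mathcal O(E)\otimes G$ over $E$ has a
  holomorphic extension $U$ to $W$ with
  \[ \int_W\frac{|U|^2}{|\sigma|^2(1+\log^2|\sigma|)}\,\beta^n
    \leq C\int_E|u|^2\,\beta^{n-1}, \]
  where $C$ does not depend on $u$, on $G$, or on the metric of $G$.
\end{thm}

\section{The RCD property of the completion}\label{sec:RCD}
We regard $M$ as a subset of $Y$. If $\pi$ is not an isomorphism over all
of $M$, then the limits below should be taken on the Zariski open subset
over which it is. This makes no difference, by the remark after
Lemma~\ref{lem:cutoff}.

\subsection{Estimates on the resolution}
The scalar curvature condition is used only in the following lemma, which
rests on Calabi's identity as in \cite[Section 3]{Sz}.

\begin{lemma}\label{lem:L1}
  We have $\epsilon_j:=\int_Y|\Ric(\omega_j)-\lambda\omega_j|\to0$, where
  the norm and the volume are those of $\omega_j$.
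\end{lemma}
\begin{proof}
  The classes $[\omega_j]$ converge, and their volumes tend to $\m(M)>0$.
  So the constants $S_j=\tr_{\omega_j}\Ric(\omega_j)$ are bounded. By the
  identity
  \[ |\Ric(\omega_j)|^2\omega_j^n=S_j^2\omega_j^n
    -n(n-1)\Ric(\omega_j)^2\wedge\omega_j^{n-2}, \]
  the Ricci forms are bounded in $L^2$. Given a compact set $K\subset M$,
  we use smooth convergence on $K$, and the Cauchy-Schwarz inequality on
  $Y\setminus K$, to get $\limsup\epsilon_j\leq C\m(M\setminus K)^{1/2}$.
  Now let $K$ exhaust $M$.
\end{proof}

To make use of an $L^1$-bound we truncate the Bochner formula. A related
use of the K\"ahler condition, to estimate logarithmic gradients of
eigenfunctions, is the key step in \cite{GSS}.

\begin{lemma}\label{lem:trunc}
  Let $u$ be a smooth real function on a compact K\"ahler manifold, and
  let $q=1+\delta|\partial u|^2$ with $\delta>0$. Then
  \[ \int\frac{u_{ac}u_{\bar a\bar c}}{q^2}\leq\int(\Box u)^2
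    -\int\frac{\Ric_{a\bar c}u_{\bar a}u_c}{q}. \]
\end{lemma}
\begin{proof}
  Let $A_c=u_{ac}u_{\bar a}$ and $B_c=u_au_{\bar ac}$, so that
  $q_c=\delta(A_c+B_c)$. Commuting derivatives, we have
  \begin{align*}
    \nabla_{\bar c}A_c&=u_{ac}u_{\bar a\bar c}+(\Box u)_au_{\bar a}
      +\Ric_{a\bar c}u_{\bar a}u_c,\\
    \nabla_{\bar c}B_c&=u_{a\bar c}u_{\bar ac}+u_a(\Box u)_{\bar a}.
  \end{align*}
  It follows that
  \[ \mathrm{Re}\,\nabla_{\bar c}\Big(\frac{A_c-B_c}{q}\Big)=
    \frac{u_{ac}u_{\bar a\bar c}-u_{a\bar c}u_{\bar ac}
      +\Ric_{a\bar c}u_{\bar a}u_c}{q}
    -\frac{\delta(|A|^2-|B|^2)}{q^2}. \]
  We integrate this, and use
  $\delta|A|^2\leq(q-1)u_{ac}u_{\bar a\bar c}$, $q\geq1$, and
  $\int u_{a\bar c}u_{\bar ac}=\int(\Box u)^2$.
\end{proof}

\subsection{The Bochner inequality}
We now pass to the limit, first in $j$ and then in $\delta$.

\begin{prop}\label{prop:RCD}
  $(\hat X,d,\m)$ is an $RCD(\lambda,2n)$ space.
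\end{prop}
\begin{proof}
  We first show that
  \begin{equation}\label{eq:Hess}
    \int_M|\nabla^2u|^2\leq C\Vert u-\Delta u\Vert^2
    \quad\text{for all }u\in D(\Delta).
  \end{equation}
  By density we can assume that $f=u-\Delta u$ is in $C_c^\infty(M)$.
  Solve $u_j-\Delta u_j=f$ on $(Y,\omega_j)$. With respect to $\omega_j$,
  \[ \Vert u_j\Vert^2+2\Vert\nabla u_j\Vert^2+\Vert\Delta u_j\Vert^2
    =\Vert f\Vert^2. \]
  By interior estimates a subsequence converges locally smoothly on $M$.
  The limit is in $W^{1,2}$ and solves the same equation as $u$, so it
  equals $u$. Lemma~\ref{lem:trunc}, together with
  $\Vert\partial\bar\partial u_j\Vert=\Vert\Box u_j\Vert$, gives
  \[ \int_Y\frac{|\nabla^2u_j|^2}{(1+\delta|\partial u_j|^2)^2}
    \leq C\Vert f\Vert^2+C\delta^{-1}\epsilon_j. \]
  Letting $j\to\infty$ and then $\delta\to0$, we get \eqref{eq:Hess} from
  Fatou's lemma.

  Now let $u,\phi$ be as in \eqref{eq:BE}, and set $v=|\nabla u|^2$ and
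  $v_\delta=v/(1+\delta v)$. On $M$ we have
  \begin{align*}
    \tfrac12\Delta v&=|\nabla^2u|^2
      +\langle\nabla u,\nabla\Delta u\rangle+\lambda v,\\
    \Delta v_\delta&=\frac{\Delta v}{(1+\delta v)^2}
      -\frac{2\delta|\nabla v|^2}{(1+\delta v)^3}.
  \end{align*}
  These identities hold in the sense of distributions, by local smooth
  approximation of $u\in W^{3,2}_{loc}(M)$. By \eqref{eq:Hess} we have
  $\Delta v\in L^1$. Since $|\nabla v|^2\leq4v|\nabla^2u|^2$, we also have
  $v_\delta\in W^{1,2}\cap L^\infty$, and the last term above is at most
  $8|\nabla^2u|^2$ in absolute value. So $\Delta v_\delta\to\Delta v$ in
  $L^1$ as $\delta\to0$, by dominated convergence. Applying
  Lemma~\ref{lem:cutoff}(b) to $\phi\nabla v_\delta-v_\delta\nabla\phi$ and
  letting $\delta\to0$, we find $\int v\Delta\phi=\int\phi\Delta v$. As
  $|\nabla^2u|^2\geq(\Delta u)^2/2n$, this implies \eqref{eq:BE}.
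\end{proof}

Next we construct the map to $X$. We use the Chern-Lu inequality as in
\cite[Theorem 16]{Sz} and \cite{CCHSTT}, with an energy estimate in place
of the heat kernel.

\begin{prop}\label{prop:Phi}
  The function $\tr_\omega\eta$ is bounded on $d$-bounded subsets of $M$.
  So the identity of $M$ extends to a map $\Phi:\hat X\to X$, which is
  Lipschitz on bounded sets for the Fubini-Study distance on $X$.
\end{prop}
\begin{proof}
  Let $\tau_j=\tr_{\omega_j}\pi^*\eta$. The integral of $\tau_j$ over
  $(Y,\omega_j)$ is cohomological, hence bounded. The Chern-Lu inequality
  for the map from $Y$ to projective space, and
  Definition~\ref{defn:approx}(a), give
  \[ \Box\log(1+\tau_j)\geq-|\Ric(\omega_j)|-C\tau_j,\qquad
    \Box\psi_j\leq n-C^{-1}\tau_j. \]
  So for suitable constants $A,A'$, the functions
  $w_j=\log(1+\tau_j)-A\psi_j+A'$ satisfy
  \[ w_j\geq1,\qquad\int_Ye^{w_j}\leq C,\qquad
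    \Box w_j\geq-C-|\Ric(\omega_j)-\lambda\omega_j|. \]
  Integrating the last inequality against $\min\{w_j,T\}$ gives
  \[ \int_{\{w_j<T\}}|\nabla w_j|^2\leq C+2T\epsilon_j, \]
  with $C$ independent of $j$ and $T$. By interior estimates a subsequence
  of the $\psi_j$, and so of the $w_j$, converges locally smoothly on $M$.
  Letting $j\to\infty$ and then $T\to\infty$, we see that the limit $w$ is
  in $W^{1,2}$. It satisfies $\Delta w\geq-Cw$ on $M$, so by \eqref{eq:MV}
  it is bounded on bounded sets. Finally $\tr_\omega\eta\leq Ce^w$.
\end{proof}

\section{Identifying the completion with the variety}\label{sec:homeo}
For $x\in X$, choose a unit vector $\xi\in L^k_x$, and define $K_x\in H_k$
by requiring $s(x)=(s,K_x)\xi$ for all $s\in H_k$. Then
$|(K_x,K_y)|=|K_x(y)|$, and the Bergman function is
\[ \rho_k(x)=\Vert K_x\Vert^2
  =\sup_{0\neq s\in H_k}\frac{|s(x)|^2}{\Vert s\Vert^2}. \]
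For each fixed $k$ we have $\inf_X\rho_k>0$, since $L$ is very ample and
$\varphi$ is bounded.

If $s\in H_k$, then $|s|$ is bounded and lower semicontinuous on $X$, and
$\Delta|s|\geq-nk|s|$ on $M$. So \eqref{eq:MV} and the continuity of $\Phi$
give
\begin{equation}\label{eq:MVs}
  |s(\Phi(p))|^2\leq\frac{C}{\m(B(p,r))}\int_{B(p,2r)}|s|^2,
  \qquad p\in\hat X,\quad r\leq k^{-1/2}.
\end{equation}

\subsection{Decay away from the diagonal}
Estimates of the following type are well known in the smooth setting, see
Christ~\cite{Christ}, Delin~\cite{Delin} and Lindholm~\cite{Lindholm}.
Let us write $V_k(p)=\m(B(p,k^{-1/2}))$.

\begin{prop}\label{prop:decay}
  There is a constant $C=C(n,\lambda)$ such that for all $p,q\in\hat X$,
  \[ |K_{\Phi(p)}(\Phi(q))|^2\leq
    \frac{Ce^{-\sqrt k\,d(p,q)}}{V_k(p)V_k(q)}. \]
\end{prop}
\begin{proof}
  Let $f=\frac12\sqrt k\min\{d(p,\cdot),d(p,q)\}$. Then
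  $|\bar\partial f|^2\leq k/8$, so by \eqref{eq:Hor},
  \begin{equation}\label{eq:half}
    \Vert(1-P)(e^{\pm f}t)\Vert\leq\tfrac12\Vert e^{\pm f}t\Vert
    \quad\text{for all }t\in H_k.
  \end{equation}
  In particular the endomorphism $t\mapsto P(e^{-f}t)$ of $H_k$ is
  injective, and hence surjective. Let $s=K_{\Phi(p)}$, and choose
  $t\in H_k$ with $P(e^{-f}t)=P(e^fs)$. Note that $t\neq0$. Splitting
  $e^{-f}t$ and $e^fs$ into their components in $H_k$ and $H_k^\perp$, and
  using \eqref{eq:half}, we get
  \[ |t(\Phi(p))|=|(e^{-f}t,e^fs)|\geq
    \Big(\frac34-\frac14\Big)\Vert e^{-f}t\Vert\,\Vert e^fs\Vert. \]
  By \eqref{eq:MVs} the left side is at most
  $CV_k(p)^{-1/2}\Vert e^{-f}t\Vert$. Therefore
  $\Vert e^fs\Vert^2\leq C/V_k(p)$, and the result follows by applying
  \eqref{eq:MVs} to $s$ at $q$.
\end{proof}

\begin{prop}\label{prop:compact}
  The space $\hat X$ is compact.
\end{prop}
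\begin{proof}
  By Bishop-Gromov, $V_k(q)\geq c(k,p)e^{-C_0d(p,q)}$, where $C_0$ depends
  only on $n$ and $\lambda$. Fix $k>C_0^2$, and suppose that there are
  points $q_i\to\infty$ in $\hat X$. Proposition~\ref{prop:decay} gives
  $|K_p(\Phi(q_i))|\to0$ for each $p\in M$. These sections $K_p$ span
  $H_k$, since a section orthogonal to all of them vanishes on $M$. So
  $\rho_k(\Phi(q_i))\to0$, which contradicts $\inf_X\rho_k>0$. Thus $\hat X$
  is bounded, and it is proper by (R1).
\end{proof}

It follows that $\Phi$ is surjective and Lipschitz, and that
$\omega\geq c\eta$ for some $c>0$. By Bishop-Gromov we also have
$\m(B(p,r))\geq cr^{2n}$ for all $p$ and $r\leq1$, and so
\begin{equation}\label{eq:decay}
  |K_{\Phi(p)}(\Phi(q))|\leq Ck^ne^{-\sqrt k\,d(p,q)/2}.
\end{equation}

\subsection{A lower bound on the diagonal}
Because the decay is exponential, a very weak lower bound for $\rho_k$ is
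enough. We do not need the order $k^n$ of the partial $C^0$-estimate, nor
any uniformity in the point. The proof uses the tie-breaking trick of
birational geometry. For extension from log canonical centers in general,
see Kim~\cite{Kim}.

\begin{prop}\label{prop:lower}
  For every $x\in X$ we have $\liminf_{k\to\infty}\rho_k(x)>0$.
\end{prop}
\begin{proof}
  The set $\Sigma=(X\setminus M)\cup\{x\}$ has codimension at least two. By
  Hironaka's theorem there is a composition $\mu:W\to X$ of blowups with
  centers over $\Sigma$, such that $W$ is smooth,
  $\mu^{-1}(\Sigma)=\bigcup E_i$ is a simple normal crossing divisor, and
  the ideal of $x$ pulls back to $\mathcal O(-\sum m_iE_i)$. Note that
  $m_i>0$ exactly when $\mu(E_i)=\{x\}$. Let $\sigma_i$ be a defining
  section of $E_i$, and let $\theta_i$ be the curvature of a smooth metric
  on $\mathcal O(E_i)$. We omit $\mu^*$ from the notation for forms.

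  The function $\varphi$ on $W\setminus\bigcup E_i$ extends to a bounded
  $\eta$-plurisubharmonic function on $W$. The fiber $\mu^{-1}(x)$ is
  compact and connected, so by the maximum principle this extension is
  constant on it. The constant is $\limsup_{y\to x}\varphi(y)=\varphi(x)$,
  since $\mu$ is proper.

  \emph{Step 1: the volume form.} We recall why there are numbers $a_i>-1$
  and a smooth positive volume form $\Omega$ on $W$ with
  \begin{equation}\label{eq:vol}
    \omega^n=e^{-\lambda\varphi}\prod|\sigma_i|^{2a_i}\,\Omega,\qquad
    \Ric(\Omega)=\lambda\eta-\sum a_i\theta_i
  \end{equation}
  (compare \cite{EGZ,BBEGZ}). Take a polydisc on which $\bigcup E_i$ is
  $\{z_1\cdots z_l=0\}$. By the Einstein equation, the logarithm of the
  density of $e^{\lambda\varphi}\omega^n$ is the sum of a smooth function
  and a function that is pluriharmonic off the divisor. Subtracting
  periods, we write the latter as $\sum a_i\log|z_i|^2+2\mathrm{Re}\,f$,
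  with $f$ holomorphic off the divisor. As the volume is finite,
  $(z_1\cdots z_l)^Ne^f$ is in $L^2$ for large $N$, and so extends
  holomorphically. Thus $e^f$ is a unit times a Laurent monomial, and we
  absorb the monomial into the $a_i$. Finite volume then forces $a_i>-1$.
  The second formula in \eqref{eq:vol} follows from the first.

  \emph{Step 2: choice of a divisor.} Since $\mu$ is a composition of
  blowups, $-\sum e_iE_i$ is $\mu$-ample for some $e_i\geq0$. The divisor
  $-\sum m_iE_i$ is $\mu$-nef, so $-\sum c_iE_i$ is $\mu$-ample for
  $c_i=e_i+Tm_i$ and any $T\geq0$. For large $T$, the ratio $c_i/(a_i+1)$
  is maximized at an index with $m_i>0$, say $i=0$. Increasing $c_0$
  slightly, and then scaling all the $c_i$, we keep relative ampleness and
  arrange that
  \[ \mu(E_0)=\{x\},\qquad c_0=a_0+1,\qquad
    0\leq c_i<a_i+1\ \text{ for }i\neq0. \]
  For a large integer $k_0$, and a suitable choice of the metric on
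  $\mathcal O(E_0)$, the form $\beta=(k_0+\lambda)\eta-\sum c_i\theta_i$ is
  K\"ahler. We take $\Omega$ in \eqref{eq:vol} to correspond to this
  choice, and use it as the metric on $K_W^{-1}$.

  \emph{Step 3: extension.} Let $D=\sum_{i\neq0}d_iE_i$, with integers
  $d_i\geq\max\{a_i,0\}$, and let $\sigma_D=\prod_{i\neq0}\sigma_i^{d_i}$.
  For $k>k_0$ we define a line bundle $G$, and a singular metric on it, by
  \begin{gather*}
    K_W\otimes\mathcal O(E_0)\otimes G=\mu^*L^k\otimes\mathcal O(D),\\
    |s\otimes\sigma_D|^2=|s|^2_{h^k}\,e^{k_0\varphi}
    \prod_{i\neq0}|\sigma_i|^{2(a_i-c_i)},
  \end{gather*}
  where $s$ is a local section of $\mu^*L^k$. By \eqref{eq:vol} and
  $c_0=a_0+1$, the curvature of $G$ is
  \[ (k-k_0)(\eta+\ddbar\varphi)+\beta
    +2\pi\sum_{i\neq0}(d_i+c_i-a_i)[E_i]\geq\beta. \]
  Let $\xi\in L_x^k$ be a unit vector, and let $u=\xi\otimes\sigma_D$ on
  $E_0$. Since $\varphi=\varphi(x)$ on $E_0$, and $a_i-c_i>-1$ for $i\neq0$,
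  the $L^2$-norm of $u$ is finite and independent of $k$. Let $U$ be the
  extension given by Theorem~\ref{thm:OT}. By normality, the section
  $U/\sigma_D$ of $L^k$ over $X\setminus\Sigma$ extends to some $s\in H_k$,
  and $s(x)=\xi$. Finally $a_0>-1$ and $c_i\geq0$, so \eqref{eq:vol} gives
  \[ \Vert s\Vert^2\leq
    C\int_W\frac{|U|^2}{|\sigma_0|^2(1+\log^2|\sigma_0|)}\,\beta^n\leq C', \]
  with constants independent of $k$. Hence $\rho_k(x)\geq1/C'$.
\end{proof}

\subsection{Counting points}
We combine the two estimates by a dimension count, in the spirit of the
density bounds for interpolating sets (see \cite{Lindholm}).

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
  Let $Z\subset X$ be a nonempty closed analytic subset with its reduced
  structure, and let $N_k=\dim H^0(Z,L^k)$, so that $N_k=O(k^{\dim Z})$. By
  Proposition~\ref{prop:lower}, $Z$ is the union of the sets
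  \[ Z_j=\{x\in Z\,:\,\rho_k(x)\geq1/j\text{ for all }k\geq j\}. \]
  Fix $j$, and let $r_k=(4n+2)k^{-1/2}\log k$. We claim that for large $k$,
  an $r_k$-separated subset of $\Phi^{-1}(Z_j)$ has at most $N_k$ points.

  Suppose that it contains $N_k+1$ points $p_i$, and consider the unit
  vectors $K_{\Phi(p_i)}/\Vert K_{\Phi(p_i)}\Vert$. By \eqref{eq:decay},
  their pairwise inner products are at most $Cjk^{-n-1}$ in absolute
  value. As $N_k=O(k^n)$, their Gram matrix is strictly diagonally
  dominant for large $k$, and so they are linearly independent. But they
  are orthogonal to the kernel of the restriction map
  $H_k\to H^0(Z,L^k)$, which has codimension at most $N_k$. This
  contradiction proves the claim.

  If $Z$ is a point then $N_k=1$, and since $r_k\to0$, the claim says that
  $\Phi^{-1}(Z)$ is a single point. So $\Phi$ is a continuous bijection of
  compact Hausdorff spaces, which proves (2). From now on we identify
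  $\hat X$ with $X$.

  For general $Z$, the claim shows that $Z_j$ is covered by $N_k$ balls of
  radius $r_k$. If $\alpha>2\dim Z$ then $N_kr_k^\alpha\to0$, so
  $\mathcal H^\alpha(Z_j)=0$ for all $j$. Thus
  $\dim_{\mathcal H}Z\leq2\dim Z$. The reverse inequality holds because
  $\Phi$ is Lipschitz. As $X$ is normal, $\dim(X\setminus M)\leq n-2$, and
  (3) follows. In particular $\mathcal H^{2n}(X\setminus M)=0$, so
  $\m=\mathcal H^{2n}$. Together with Proposition~\ref{prop:RCD} this
  proves (1).
\end{proof}

\section{The metric regular set}\label{sec:regular}
Points of $M$ are clearly regular in the metric sense, and it remains to
prove the converse. We need the usual gradient estimate for sections, as in
\cite{DS,Sz}.

\begin{lemma}\label{lem:grad}
  The functions $\varphi$ and $\rho_k$ are continuous on $X$. For
  $s\in H_k$ and $p\in M$ we have $\Vert\nabla s\Vert^2=nk\Vert s\Vert^2$ and
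  \[ |\nabla s|(p)\leq C\sqrt k\sup_{B(p,3k^{-1/2})}|s|, \]
  with $C$ independent of $k$, $s$ and $p$.
\end{lemma}
\begin{proof}
  Both $\varphi$ and $\Box\varphi=n-\tr_\omega\eta$ are bounded on $M$.
  Lemma~\ref{lem:cutoff}(c), applied to $\varphi+C$ with $\zeta=1$, shows
  that $\varphi\in D(\Delta)$. So $\varphi$ is Lipschitz by (R2), and
  $\rho_k$ is continuous. Since $h=h_0e^{-\varphi}$ and $\omega\geq c\eta$,
  it also follows that $|\nabla s|$ is bounded. On $M$ we have
  $s_{a\bar c}=-k\delta_{ac}s$ and $s_{ac\bar c}=(\lambda-(n+1)k)s_a$, so
  \[ \Box|s|^2=|\nabla s|^2-nk|s|^2,\qquad
    \Delta|\nabla s|\geq-Ck|\nabla s|. \]
  By Lemma~\ref{lem:cutoff}(b), the first formula gives
  $\Vert\nabla s\Vert^2=nk\Vert s\Vert^2$, as well as
  $\int\zeta^2|\nabla s|^2\leq C\int(k\zeta^2+|\nabla\zeta|^2)|s|^2$ for
  Lipschitz $\zeta$. We combine this with \eqref{eq:MV} for $v=|\nabla s|$
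  and $r=k^{-1/2}$.
\end{proof}

Fix a metric regular point $x\in X$. Suppose that we have sequences with
\begin{equation}\label{eq:seq}
  y_i\to x,\qquad k_i\to\infty,\qquad k_i^{-n}\rho_{k_i}(y_i)\to\gamma>0.
\end{equation}
When working with such sequences we measure everything using $k_i\omega$ and
$h^{k_i}$, and we mostly omit the index $i$. Let $g$ be the rescaled
Riemannian metric, let $r$ be the distance from $y_i$, and let
$B_R=\{r<R\}$. By Bishop's inequality $B_R$ has volume at most $CR^{2n}$.
Let $s$ be the positive multiple of $K_{y_i}$ with $\Vert s\Vert=1$. By
\eqref{eq:decay} and Lemma~\ref{lem:grad},
\begin{equation}\label{eq:s}
  |s(y_i)|^2\to\gamma,\qquad|s|+|\nabla s|\leq Ce^{-r/2},\qquad
  \Vert\nabla s\Vert^2=n.
\end{equation}

By (R3), (R4) and a diagonal argument, there are radii $R_i\to\infty$ and
harmonic maps $u:B_{R_i+2}\to\mathbb R^{2n}$ converging locally uniformly to
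the identity, such that $u(y_i)=0$, $|\nabla u|\leq C$, and
\[ \mathcal E:=|\nabla^2u|+\Big|g-\sum du^\alpha\otimes du^\alpha\Big|
  \quad\text{satisfies}\quad\int_{B_{R_i+2}}\mathcal E^2\to0. \]
For the function $b=\frac12|u|^2$ we then have
\begin{equation}\label{eq:b}
  b\leq Cr^2,\qquad|\nabla b|\leq Cr,\qquad
  |\nabla^2b-g|+\big||\partial b|^2-b\big|\leq C(1+r^2)\mathcal E.
\end{equation}
Let $\zeta=\min\{1,(R_i+1-r)_+\}$. By the exponential decay in
\eqref{eq:s}, all the terms below that involve $\mathcal E$, $1-\zeta$ or
$\nabla\zeta$ tend to zero as $i\to\infty$.

The next proof shows that, in the limit, $s$ attains equality in
Heisenberg's uncertainty principle.

\begin{prop}\label{prop:Gauss}
  If \eqref{eq:seq} holds, then $e^b|s|^2\to\gamma$ uniformly on each $B_R$,
  and $\gamma=(2\pi)^{-n}$.
\end{prop}
\begin{proof}
  Consider the section
  \[ t=\zeta\,(b_{\bar a}s_a+bs). \]
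  In the flat model the expression in brackets is the Euler operator
  $\sum z^a\partial/\partial z^a$ applied to $s$. Since
  $s_{a\bar c}=-\delta_{ac}s$, we have
  $(b_{\bar a}s_a+bs)_{\bar c}=b_{\bar a\bar c}s_a$. So
  $\Vert\bar\partial t\Vert\to0$ by \eqref{eq:b}, and
  $\Vert t-Pt\Vert\to0$ by \eqref{eq:Hor}. As $|t|\leq Cr$, applying
  \eqref{eq:MVs} to $Pt$ at any fixed radius $\delta\leq1$ gives
  $|Pt(y_i)|\leq C\delta+o(1)$. Hence $|Pt(y_i)|\to0$, and by the definition
  of $s$,
  \[ |(t,s)|=|(Pt,s)|=\frac{|Pt(y_i)|}{|s(y_i)|}\to0. \]
  On the other hand $(t,s)=I+Q$, where
  \[ I=\int\zeta\,b_{\bar a}(|s|^2)_a,\qquad Q=\int\zeta\,b|s|^2. \]
  Lemma~\ref{lem:cutoff}(b) and \eqref{eq:b} give
  $I=-\int\zeta|s|^2\Box b+o(1)\to-n$, and therefore $Q\to n$. It follows
  that
  \[ \int\zeta\,|\nabla s+s\,\partial b|^2
    =\Vert\nabla s\Vert^2+2\,\mathrm{Re}\,I+Q+o(1)\to n-2n+n=0. \]
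  Now $\partial(e^b|s|^2)=e^b\langle\nabla s+s\,\partial b,s\rangle$. So on
  each $B_R$ the functions $e^b|s|^2$ are uniformly Lipschitz, and their
  gradients tend to zero in $L^2$. By the Poincar\'e inequality their
  oscillation on $B_R$ tends to zero, and their values at $y_i$ tend to
  $\gamma$. Finally, by volume convergence and \eqref{eq:s},
  \[ 1=\int|s|^2\to\gamma\int_{\mathbb R^{2n}}e^{-|u|^2/2}\,du
    =(2\pi)^n\gamma.\qedhere \]
\end{proof}

\begin{prop}\label{prop:nonzero}
  At a metric regular point $x$ we have $\limsup_kk^{-n}\rho_k(x)>0$.
\end{prop}
\begin{proof}
  For $y\in M$ we have $\liminf_kk^{-n}\rho_k(y)\geq(2\pi)^{-n}$, by Tian's
  peak section argument~\cite{Tian}. To recall it, choose coordinates
  centered and unitary at $y$, and a local holomorphic frame $\sigma$ of
  $L$ with $|\sigma|^2_h=e^{-|z|^2+O(|z|^3)}$. Let $t=\chi\sigma^k$, where
  $\chi$ is a fixed cutoff function with small support, equal to $1$ near
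  $y$. With respect to $\omega$ we have $\Vert t\Vert^2\sim(2\pi/k)^n$,
  while $\Vert\bar\partial t\Vert$ is exponentially small in $k$. The
  section $t-Pt$ is holomorphic near $y$, so \eqref{eq:Hor} and
  \eqref{eq:MV} give $|Pt(y)|\to1$. Since $\Vert Pt\Vert\leq\Vert t\Vert$,
  the bound follows.

  Suppose now that $k^{-n}\rho_k(x)\to0$, and let
  $\gamma=\frac12(2\pi)^{-n}$. For each $i$ choose $y_i'\in M\cap B(x,1/i)$,
  and then $k_i\geq i$ so large that
  \[ k_i^{-n}\rho_{k_i}(x)<\gamma<k_i^{-n}\rho_{k_i}(y_i'). \]
  The ball $B(x,1/i)$ is connected and $\rho_{k_i}$ is continuous, so the
  ball contains a point $y_i$ with $k_i^{-n}\rho_{k_i}(y_i)=\gamma$. This
  contradicts Proposition~\ref{prop:Gauss}.
\end{proof}

With a Gaussian section available, we obtain a chart from ratios of
sections, as in Donaldson-Sun~\cite{DS} and Liu-Sz\'ekelyhidi~\cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
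  Let $x$ be a metric regular point. By Proposition~\ref{prop:nonzero} and
  \eqref{eq:decay}, we can arrange \eqref{eq:seq} with $y_i=x$, and we use
  the notation introduced there.

  Let $J$ be the complex structure of $M$. The functions
  $\langle J\nabla u^\alpha,\nabla u^\beta\rangle$ are bounded, and since
  $J$ is parallel, their gradients are bounded by $C\mathcal E$. By the
  Poincar\'e inequality, along a subsequence they converge to constants, in
  $L^2$ on every $B_R$. The limiting matrix is skew-symmetric, and it is
  orthogonal because $\mathcal E\to0$. So we can identify $\mathbb R^{2n}$
  isometrically with $\mathbb C^n$ in such a way that the complex
  components $z^1,\ldots,z^n$ of $u$ satisfy $\bar\partial z^a\to0$ in
  $L^2(B_R)$ for every $R$. By \eqref{eq:s} it follows that
  $\Vert\bar\partial(\zeta z^as)\Vert\to0$.

  By Proposition~\ref{prop:Gauss} we have $|s|\geq c>0$ on $B_5$ for large
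  $i$. So we can define a holomorphic map $F:B_5\to\mathbb C^n$ by
  \[ F^a=\frac{P(\zeta z^as)}{s}. \]
  The numerators are bounded in $L^2$, so $|F|+|\nabla F|\leq C$ by
  \eqref{eq:MVs} and Lemma~\ref{lem:grad}. By \eqref{eq:Hor} we have
  $F-u\to0$ in $L^2(B_5)$. The real components of $F-u$ are harmonic on
  $B_5\cap M$. Applying \eqref{eq:MV} and Lemma~\ref{lem:cutoff}(c) to their
  absolute values, we get
  \[ \sup_{B_2}|F-u|+\int_{B_2}|\nabla(F-u)|^2\to0. \]
  In particular the real Jacobian $|\det dF|$ tends to $1$ in $L^1(B_2)$.

  Let $\mathbb B\subset\mathbb C^n$ be the open unit ball, and let
  $U=B_2\cap F^{-1}(\mathbb B)$. For large $i$ we have
  $x\in U\subset B_{1+o(1)}$, so $F:U\to\mathbb B$ is proper. Its fibers are
  compact analytic subsets of the affine variety $\{s\neq0\}$, and so they
  are finite. Thus $F:U\to\mathbb B$ is a finite branched covering, and by
  volume convergence
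  \[ \deg F\cdot\mathrm{vol}(\mathbb B)=\int_U|\det dF|
    \leq\mathrm{vol}(\mathbb B)+o(1). \]
  So $\deg F=1$ for large $i$. The inverse of $F$ is then defined away from
  a proper analytic subset of $\mathbb B$. It is locally bounded in affine
  coordinates, so it extends holomorphically to $\mathbb B$ by Riemann's
  theorem. Hence $U$ is biholomorphic to $\mathbb B$, and $x\in M$.
\end{proof}

\end{document}
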